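\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\one}{\mathbf 1}
\newcommand{\twoscale}{\overset{2}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
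\allowdisplaybreaks

\begin{document}

\title[Compressible fluids in porous visco-elastic solids]
{Compressible fluids in porous visco-elastic solids:\\
absence of collisions and finite-strain poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous barotropic gas fills the connected pore space of a three-dimensional
visco-elastic solid of second grade. The solid has inertia and a non-convex
stored energy, and it may undergo large deformations. Weak solutions of this
fluid-structure problem are known to exist until two parts of the pore wall
collide. We show that, for data of any given size, no collision ever occurs once
the pores are fine enough. Our main result is that, as the pore size tends to
zero, the weak solutions converge along subsequences, on every bounded time
interval, to a weak solution of a system of finite-strain poro-visco-elasticity.
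In this system the gas obeys Darcy's law with a strain-dependent permeability,
and its pressure acts back on the skeleton. The data only need to have bounded
energy, and vacuum is allowed.
\end{abstract}

\maketitle

\section{Introduction}

Foams, filters and lung tissue consist of a soft skeleton with a gas in its
pores. Such materials are usually described by Biot's theory of
poroelasticity, which has a version for large deformations \cite{Bi}. On the
scale of a single pore, however, one sees a fluid and a solid separated by a
moving wall. It is a basic problem of fluid-structure interaction to derive the
first description from the second.

For infinitesimal displacements the wall can be kept fixed and the problem is
linear. The formal derivation is then due to Burridge and Keller \cite{BuKe}, and
proofs can be found in \cite{Ng2,CFGM}. For large deformations there are formal
expansions, see for instance \cite{BPE}, and there are convergence theorems for
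Stokes flow in pores with prescribed motion \cite{WiPe}. Existence results for
macroscopic models at finite strain are given in \cite{BeKS2,OoLi}. These models
are postulated. Their justification by homogenisation and the inclusion of a
compressible fluid are both named as important tasks in \cite{BeKS2}.

A solution theory on the pore scale became available with the variational
approach of Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BeKS}. Breit,
Kampschulte and Schwarzacher \cite{BrKS} extended it to compressible fluids with
adiabatic exponent $\gamma>\frac{12}7$. Their solutions exist up to the first
collision. Kampschulte, Muha and Trifunovi\'c \cite{KMT} continue beyond that
time at the price of a defect measure in the momentum equation. For
homogenisation this is a real obstacle, since the distance between opposite pore
walls tends to zero.

Each of the two phases has been homogenised on its own. For a dry skeleton of
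second grade, Gahn \cite{Ga} constructs extension operators, proves a uniform
Korn inequality with variable coefficients and derives the effective equation.
For a gas in a rigid skeleton, Masmoudi \cite{Ma} derives the porous medium
equation when $\gamma\ge3$. The range is $\gamma\geq2$ in \cite{HNO}, where the
limit is assumed to be regular, and $\gamma>\frac95$ in \cite{GBNN}. A
simultaneous low Mach number limit for small obstacles is treated in \cite{HKS}.
In this paper we treat the coupled problem of \cite{BrKS}, with its moving
interface, for large data and long times.

The model is as follows. The cube $\Omega=(0,1)^3$ is divided into a pore space
$G_\eps\Subset\Omega$ of period $\eps$ and a skeleton
$Q_\eps=\Omega\setminus\overline{G_\eps}$. On a time interval $I=(0,T)$ the
skeleton is deformed by $\eta:I\times Q_\eps\to\Omega$, and the gas occupies
$\Omega_\eta=\Omega\setminus\eta(\overline{Q_\eps})$. Its density $\varrho$ and
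velocity $v$ satisfy
\begin{align}
\partial_t\varrho+\Div(\varrho v)&=0&&\text{in }I\times\Omega_\eta,\label{eq:1}\\
\eps^m\big(\partial_t(\varrho v)+\Div(\varrho v\otimes v)\big)+\nabla\varrho^\gamma
&=\eps^2\Div\mathbb S(\nabla v)&&\text{in }I\times\Omega_\eta,\label{eq:2}
\end{align}
where $\mathbb S(L)=2\mu(\sym L-\frac13\tr L\,\mathbb I)+\lambda\tr L\,\mathbb I$
with $\mu,\lambda>0$. The factor $\eps^2$ is the usual Darcy scaling. The factor
$\eps^m$ expresses that the gas is light compared with the solid; the scaling of
\cite{Ma} is $m=4$. With $F=\nabla\eta$ and $C=F^\top F$, the solid is governed by
\begin{equation}\label{eq:3}
\begin{gathered}
\varrho_s\partial_t^2\eta+DE_\eps(\eta)+D_2R_\eps(\eta,\partial_t\eta)=f
\quad\text{in }I\times Q_\eps,\\
E_\eps(\eta)=\int_{Q_\eps}\big(W(F)+\mathcal H(\nabla^2\eta)\big)\dy,\qquad
R_\eps(\eta,\partial_t\eta)=\int_{Q_\eps}|\partial_tC|^2\dy ,
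\end{gathered}
\end{equation}
where $\varrho_s>0$. The material does not depend on $\eps$. The prototype from
\cite{BrKS} is
\begin{equation}\label{eq:proto}
W(F)=\tfrac18\big(\mathbb C(C-\mathbb I):(C-\mathbb I)+(\det F)^{-a}\big),\qquad
\mathcal H(A)=\tfrac1{8q}|A|^q,
\end{equation}
with $\mathbb C$ positive definite, $q>3$ and $a>\frac{3q}{q-3}$. Velocity and
traction are continuous across the pore wall, and $\eta=\mathrm{id}$ on
$\partial\Omega$.

The limit system is posed in $I\times\Omega$. Its unknowns are a deformation
$\eta$ and a gas density $r$, both as functions of the reference variable. With
$J=\det F$ and the porosity $\theta\in(0,1)$ it reads
\begin{gather}
\theta\,\partial_t(Jr)=\Div\big(r\,\mathbb K(F)\nabla r^\gamma\big),\label{eq:L1}\\
\begin{aligned}
(1-\theta)\Big(\varrho_s\partial_t^2\eta-\Div\big(DW(F)+4F\partial_tC\big)-f\Big)&\\
{}+\Div\Div D\mathcal H_{\rm hom}(\nabla^2\eta)+\theta\Div(r^\gamma\cof F)&=0.
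\end{aligned}\label{eq:L2}
\end{gather}
The permeability $\mathbb K(F)$ comes from the Stokes problem in the pore cell
deformed by $F$, and $\mathcal H_{\rm hom}$ comes from a convex cell problem. Here
is a short form of the main result. The precise statement is
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Consider the solid \eqref{eq:proto}, let $\gamma>\frac{12}7$ and
$m>\max\{1+\frac3\gamma,\frac9\gamma-2\}$. Let the initial energies be bounded and
let $f\in (L^1\cap L^2)(0,\infty;L^2(\Omega))$. Then there is $\eps_0>0$ such that
for all $\eps\le\eps_0$ and all $T<\infty$ the problem \eqref{eq:1}--\eqref{eq:3}
has a weak solution on $(0,T)$ without collisions. As $\eps\to0$, a subsequence of
these solutions converges to a weak solution of \eqref{eq:L1}--\eqref{eq:L2} which
satisfies the energy inequality.
\end{theorem}

The restriction $\gamma>\frac{12}7$ enters only through the existence theorem of
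\cite{BrKS}. The convergence holds for every family of weak solutions as soon as
$\gamma>\frac32$, and $m=4$ is admissible in this whole range.

The theorem does not decide whether collisions occur in a fixed macroscopic
geometry. Moreover, since the material is fixed, its internal length is
eventually much larger than the pores. In the limit each pore therefore follows
the local affine deformation, and the porosity of the deformed medium remains
$\theta$. The regime in which the internal length shrinks with $\eps$ is not
covered.

We now describe the proof. First we extend the deformation into the pores. A
uniform version of the determinant bound of Healey and Kr\"omer \cite{HK} shows
that the extension is a diffeomorphism of $\overline\Omega$, which excludes
collisions. The uniform estimates for the skeleton and the cell problem for
$\mathcal H_{\rm hom}$ follow the ideas of \cite{Ga}.

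The main difficulty is the gas. As in \cite{HKS} we estimate the pressure with a
Bogovski\u\i\ operator, and as in \cite{WiPe} we move test functions to the
deformed pores by the Piola transform. This brings in $\nabla F$ and
$\partial_tF$. Here these are unknowns with only the integrability given by the
energy, which is too little for the convective term. We therefore use an
extension which smooths at a scale proportional to the distance from the wall.
The resulting negative powers of the distance are absorbed by Hardy's inequality.

Two further problems remain. The velocity is uniformly bounded only in $L^2$, so
the energy does not control the mass flux if $\gamma<2$. We close this gap by an
iteration over the level sets of the density. In addition, the bound for $\Div v$
is of order $\eps^{-1}$, so nonlinear functions of the density have no evident
regularity in time. We test with the deviation of a truncated density from its
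local averages. This bounds a covariance of the pressure and gives compactness in
space directly. Compactness in time is then needed only for the mass itself.
Finally, the limit equations are identified by two-scale convergence.

\section{Preliminaries}

The letter $c$ denotes constants which do not depend on $\eps$. We write
$\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $L^pL^s$ for
$L^p(I;L^s(\Omega))$. Functions on $G_\eps$ are extended by zero. A colon denotes
the full contraction of two tensors.

\subsection{Assumptions}

Let $1/\eps\in\mathbb N$ and $Y=(0,1)^3$. The cube $\Omega$ is tiled by the cells
$Y_k=\eps(k+Y)$. We denote by $Y_k^*$ and $Y_k^{**}$ the concentric open cubes of
side $3\eps$ and $7\eps$, intersected with $\Omega$.

\begin{assumption}[Geometry]\label{ass:geo}
The Lipschitz domains $G_\eps\Subset\Omega$ and
$Q_\eps=\Omega\setminus\overline{G_\eps}$ satisfy:
\begin{itemize}
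\item[G1] Every cell meets both $G_\eps$ and $Q_\eps$. The sets $Y_k^*\cap G_\eps$
and $Y_k^*\cap Q_\eps$ are connected Lipschitz domains. Their images under
$y\mapsto y/\eps-k$ belong to a finite family which is independent of $k$ and
$\eps$.
\item[G2] There is an open $\mathbb Z^3$-periodic set $\mathcal G\subset\R^3$ such
that $G_\eps$ coincides with $\eps\mathcal G$ in all closed cells which do not
touch $\partial\Omega$.
\end{itemize}
We set $\theta=|Y\cap\mathcal G|$ and $Y_s=Y\setminus\overline{\mathcal G}$.
\end{assumption}

An example is the open $\ell^\infty$-neighbourhood of radius $\eps/4$ of the
segments which join the centres of cells with a common face. The assumption
implies that $\mathcal G$ is connected and Lipschitz, and that
$\one_{G_\eps}\rightharpoonup^*\theta$ in $L^\infty(\Omega)$.

\begin{assumption}[Solid]\label{ass:solid}
Let $q>3$ and $a>\frac{3q}{q-3}$.
\begin{itemize}
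\item[S1] $W$ is of class $C^1$ on $\{\det F>0\}$, where
$W(F)\ge c^{-1}(\det F)^{-a}$. Elsewhere $W=\infty$.
\item[S2] $\mathcal H$ is convex and of class $C^1$, and
$c^{-1}|A|^q\le\mathcal H(A)\le c(1+|A|^q)$.
\end{itemize}
The set $\mathcal E_\eps$ of admissible deformations consists of all
$\eta\in W^{2,q}(Q_\eps;\overline\Omega)$ with $E_\eps(\eta)<\infty$ which are
injective almost everywhere and equal the identity on $\partial\Omega$.
\end{assumption}

\begin{assumption}[Gas]\label{ass:gas}
We have $\gamma>\frac32$ and $m>\max\{1+\frac3\gamma,\frac9\gamma-2\}$.
\end{assumption}

\begin{assumption}[Data]\label{ass:data}
We have $f\in(L^1\cap L^2)(0,\infty;L^2(\Omega))$. The initial data satisfy
$\eta_0^\eps\in\mathcal E_\eps$, $\varrho_0^\eps\ge0$, $\varrho_0^\eps=0$ on
$\eta_0^\eps(Q_\eps)$, and for some $E_0<\infty$
\[
\mathscr E_\eps^0:=\int_\Omega\Big(\frac{\eps^m}2\varrho_0^\eps|v_0^\eps|^2
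+\frac{(\varrho_0^\eps)^\gamma}{\gamma-1}\Big)\dx
+\frac{\varrho_s}2\int_{Q_\eps}|\eta_1^\eps|^2\dy+E_\eps(\eta_0^\eps)\le E_0 .
\]
\end{assumption}

\subsection{Function spaces on perforated domains}\label{sec:spaces}

Let $(\zeta_k)$ be a smooth partition of unity on $\overline\Omega$ such that
$\zeta_k>0$ on $Y_k$, $|\nabla^j\zeta_k|\le c\eps^{-j}$ for $j\leq 2$, and
$\zeta_k$ has compact support in the open cube of side $3\eps$ around $Y_k$. Set
$d=\dist(\cdot,Q_\eps)$, so that $d\le\sqrt3\,\eps$. For $1<s<\infty$ we have
\begin{equation}\label{eq:hardy}
\eps^{-1}\|u\|_s+\|u/d\|_s\le c\|\nabla u\|_s\qquad\text{for }u\in W^{1,s}_0(G_\eps).
\end{equation}
The first bound is Poincar\'e's inequality in each cell, on a fixed portion of
which $u$ vanishes. The second then follows from Hardy's inequality for
$\zeta_ku$ in $Y_k^*\cap G_\eps$.

The sets $Y_k^{**}\cap Q_\eps$ are connected finite unions of Lipschitz domains,
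and they have finitely many shapes. Hence Poincar\'e's inequality and Korn's
second inequality hold on them with uniform constants after rescaling.

\begin{lemma}[Smoothing extension]\label{lem:ext}
There is a linear extension operator $\mathcal T_\eps$ from $Q_\eps$ to $\Omega$
with the following properties.
\begin{enumerate}
\item The values of $\mathcal T_\eps\phi$ on $Y_k$ depend only on those of $\phi$
on $Y_k^{**}\cap Q_\eps$, and affine maps are reproduced. For $j=0,1,2$ and
$1<s<\infty$,
\[
\|\nabla^j\mathcal T_\eps\phi\|_{L^s(Y_k)}\le c\|\nabla^j\phi\|_{L^s(Y_k^{**}\cap Q_\eps)}.
\]
\item $\|d\,\nabla^2\mathcal T_\eps\phi\|_\infty\le c\|\nabla^2\phi\|_{L^q(Q_\eps)}$
and $\|d\,\nabla\mathcal T_\eps\phi\|_6\le c\|\phi\|_{L^6(Q_\eps)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_k$ be the $L^2(Y_k^*\cap Q_\eps)$-projection onto affine maps and $S_k$ the
rescaled Stein extension \cite{St} from $Y_k^*\cap Q_\eps$. Put
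\[
u=\sum_k\zeta_k\big(P_k\phi+S_k(\phi-P_k\phi)\big).
\]
The map $\phi\mapsto u$ is an extension which reproduces affine maps. After
rescaling it is uniformly bounded from $W^{j,s}(Y_k^{**}\cap Q_\eps)$ to
$W^{j,s}(Y_k^*)$. We subtract a polynomial of degree less than $j$ and use
Poincar\'e's inequality to get
\begin{equation}\label{eq:ext0}
\|\nabla^ju\|_{L^s(Y_k^*)}\le c\|\nabla^j\phi\|_{L^s(Y_k^{**}\cap Q_\eps)}.
\end{equation}

Next we take a Whitney covering of $G_\eps$ by balls $B_l=B(y_l,d(y_l)/10)$ and a
subordinate partition of unity $(\psi_l)$. Let $\Pi_l$ be the
$L^2(B_l)$-projection onto affine maps and define
\[
\mathcal T_\eps\phi=u+\sum_l\psi_l(\Pi_lu-u).
\]
By Poincar\'e's inequality the series converges in $W^{j,s}_0(G_\eps)$ whenever
$u\in W^{j,s}(\Omega)$. In $G_\eps$ we have
$\mathcal T_\eps\phi=\sum_l\psi_l\Pi_lu$, and all balls which contain $y$ lie in
$B(y,d(y)/2)$. Subtracting a polynomial of degree less than $i$ gives
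\[
|\nabla^j\mathcal T_\eps\phi(y)|\le c\,d(y)^{i-j}\fint_{B(y,d(y)/2)}|\nabla^iu|,
\qquad 0\le i\le j\le2,\quad y\in G_\eps .
\]
For $y\in Y_k$ this ball lies in $Y_k^*$. The choice $i=j$, the maximal theorem
and \eqref{eq:ext0} prove (a). The choice $(i,j)=(0,1)$ proves the second bound in
(b) in the same way. For $i=j=2$, H\"older's inequality gives
$|\nabla^2\mathcal T_\eps\phi|\le cd^{-3/q}\|\nabla^2u\|_q$, which implies the
first one.
\end{proof}

We use two-scale convergence \cite{Ng,Al}, denoted by $\twoscale$, with time as a
parameter and fast variable $z=y/\eps$. The subscript $\#$ indicates periodicity
in $z$. Bounded sequences in $L^s(I\times\Omega)$, $1<s<\infty$, have two-scale
convergent subsequences, and convex integrals are lower semicontinuous along them.
We need two more standard facts, both valid for a subsequence.
\begin{itemize}
\item If $u_\eps$ and $\eps\nabla u_\eps$ are bounded in $L^2L^2$, then
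$u_\eps\twoscale u$ and $\eps\nabla u_\eps\twoscale\nabla_zu$ with
$u\in L^2(I\times\Omega;W^{1,2}_\#(Y))$.
\item If $\eta_\eps\rightharpoonup\eta$ in $L^q(I;W^{2,q}(\Omega))$, then
$\nabla^2\eta_\eps\twoscale\nabla^2\eta+\nabla_z^2\omega$ with
$\omega\in L^q(I\times\Omega;W^{2,q}_\#(Y))$.
\end{itemize}
The second one is the usual statement about gradients, applied to
$\nabla\eta_\eps$. The corrector can be taken with mean zero, and it is curl-free
by the symmetry of second derivatives. Hence it is a periodic gradient.

\subsection{Weak solutions and the main theorem}

We collect the terms of the solid in
\begin{align*}
\mathcal S_\eps(\phi)=\int_I\int_{Q_\eps}\Big(&-\varrho_s\partial_t\eta\cdot\partial_t\phi
+\big(DW(F)+4F\partial_tC\big):\nabla\phi\\
&+D\mathcal H(\nabla^2\eta):\nabla^2\phi-f\cdot\phi\Big)\dy\dt
-\int_{Q_\eps}\varrho_s\eta_1^\eps\cdot\phi(0)\dy .
\end{align*}
Following \cite{BrKS}, a \emph{weak solution} of \eqref{eq:1}--\eqref{eq:3} on $I$
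is a triple $(\eta,v,\varrho)$ with the following properties.
\begin{itemize}
\item We have $\eta\in L^\infty(I;W^{2,q}(Q_\eps))\cap W^{1,2}(I;W^{1,2}(Q_\eps))$
with $\eta(t)\in\mathcal E_\eps$ and $\eta(0)=\eta_0^\eps$. Moreover
$v\in L^2(I;W^{1,2}_0(\Omega))$ with $v\circ\eta=\partial_t\eta$ in $Q_\eps$, and
$0\le\varrho\in L^\infty L^\gamma$ with $\varrho=0$ on $\eta(Q_\eps)$.
\item The continuity equation holds in the sense of distributions on
$[0,T)\times\R^3$ with initial value $\varrho_0^\eps$. It is renormalised, that is,
\[
\partial_t\beta(\varrho)+\Div(\beta(\varrho)v)=\big(\beta(\varrho)-\varrho\beta'(\varrho)\big)\Div v
\quad\text{in }\mathcal D'(I\times\R^3)
\]
for all $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ which are constant near
infinity. We call such $\beta$ admissible and set
$[\beta]=\sup_\xi(|\beta(\xi)|+\xi|\beta'(\xi)|)$.
\item For all $b\in C_c^\infty([0,T)\times\Omega;\R^3)$,
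\begin{equation}\label{eq:mom}
\begin{aligned}
&-\eps^m\int_I\int_\Omega\varrho v\cdot(\partial_tb+\nabla b\,v)\dx\dt
+\int_I\int_{\Omega_\eta}\big(\eps^2\mathbb S(\nabla v)-\varrho^\gamma\mathbb I\big):\nabla b\dx\dt\\
&\qquad+\mathcal S_\eps(b\circ\eta)=\eps^m\int_\Omega\varrho_0^\eps v_0^\eps\cdot b(0)\dx .
\end{aligned}
\end{equation}
\item For almost every $t\in I$,
\begin{equation}\label{eq:energy}
\mathscr E_\eps(t)+\int_0^t\mathscr D_\eps^2\dd\tau\le\mathscr E^0_\eps
+\int_0^t\int_{Q_\eps}f\cdot\partial_t\eta\dy\dd\tau .
\end{equation}
Here $\mathscr E_\eps(t)$ is the expression from Assumption~\ref{ass:data}
evaluated at time $t$, and $\mathscr D_\eps\geq0$ is given by
\[
\mathscr D_\eps^2=\eps^2\int_{\Omega_\eta}\mathbb S(\nabla v):\nabla v\dx+2R_\eps(\eta,\partial_t\eta).
\]
\end{itemize}
The next statement is the main theorem of \cite{BrKS}, applied for fixed $\eps$ to
the density $\eps^m\varrho$.

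\begin{theorem}[\cite{BrKS}]\label{thm:BKS}
Let the solid be given by \eqref{eq:proto}, let $\gamma>\frac{12}7$, $T<\infty$,
and let the data be as in Assumption~\ref{ass:data}. Then there is a weak solution
on an interval $(0,T_*)$ with $T_*\le T$. If $T_*<T$, then at time $T_*$ the pore
wall touches itself or $\partial\Omega$.
\end{theorem}

We turn to the effective coefficients. Let
\[
\mathcal V=\{\Phi\in W^{1,2}_\#(Y;\R^3):\ \Phi=0\text{ in }Y_s,\ \Div\Phi=0\}.
\]
The smooth fields in $\mathcal V$ with support in $\mathcal G$ form a subspace
$\mathcal V_c$, which is dense because $\mathcal G$ is Lipschitz. For $\det F>0$ we
define the coercive form
\[
\mathfrak a_F(\Phi,\Phi')=\frac\mu{\det F}\int_Y(F\nabla\Phi F^{-1}):(F\nabla\Phi'F^{-1})\dz .
\]
Given $\xi\in\R^3$, let $\Phi_\xi\in\mathcal V$ solve
$\mathfrak a_F(\Phi_\xi,\Phi)=\xi\cdot\int_Y\Phi\dz$ for all $\Phi\in\mathcal V$. We set
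\[
\mathbb K(F)\xi=\int_Y\Phi_\xi\dz,\qquad
\mathcal H_{\rm hom}(A)=\inf_{\omega\in W^{2,q}_\#(Y;\R^3)}\int_{Y_s}\mathcal H(A+\nabla^2\omega)\dz .
\]
The function $\mathcal H_{\rm hom}$ is convex. The matrix $\mathbb K(F)$ is
symmetric and depends only on $F^\top F$. It is positive definite because
\begin{equation}\label{eq:span}
\text{for }i=1,2,3\text{ there is }\Phi\in\mathcal V_c\text{ with }\int_Y\Phi\dz=e_i .
\end{equation}
To see \eqref{eq:span}, join a point $z\in\mathcal G$ to $z+e_i$ by a path in
$\mathcal G$, add up the integer translates of its tangent measure, and mollify.

A \emph{weak solution} of \eqref{eq:L1}--\eqref{eq:L2} with data
$(\eta_0,\eta_1,r_0)$ is a pair $(\eta,r)$ with the following properties.
\begin{itemize}
\item We have $\eta\in L^\infty(I;W^{2,q}(\Omega))$,
$\partial_t\eta\in L^\infty L^2\cap L^2(I;W^{1,2}_0(\Omega))$ and $\eta(0)=\eta_0$.
Each $\eta(t)$ is a diffeomorphism of $\overline\Omega$ which fixes
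$\partial\Omega$ pointwise, and $\inf J>0$. Moreover
$0\le r\in L^\infty L^\gamma$ and $r^\gamma\in L^2(I;W^{1,2}(\Omega))$.
\item For all $\psi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{equation}\label{eq:limmass}
\int_I\int_\Omega\big(\theta Jr\,\partial_t\psi-r\,\mathbb K(F)\nabla r^\gamma\cdot\nabla\psi\big)\dy\dt
+\int_\Omega\theta J(0)r_0\psi(0)\dy=0 .
\end{equation}
\item For all $\varphi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{eq:limmom}
\begin{aligned}
&(1-\theta)\int_I\int_\Omega\Big(-\varrho_s\partial_t\eta\cdot\partial_t\varphi
+\big(DW(F)+4F\partial_tC\big):\nabla\varphi-f\cdot\varphi\Big)\dy\dt\\
&\quad+\int_I\int_\Omega\big(D\mathcal H_{\rm hom}(\nabla^2\eta):\nabla^2\varphi
-\theta r^\gamma\cof F:\nabla\varphi\big)\dy\dt\\
&=(1-\theta)\int_\Omega\varrho_s\eta_1\cdot\varphi(0)\dy .
\end{aligned}
\end{equation}
\end{itemize}
The energy of such a solution is
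\[
\mathscr E=\int_\Omega\Big((1-\theta)\big(\tfrac{\varrho_s}2|\partial_t\eta|^2+W(F)\big)
+\mathcal H_{\rm hom}(\nabla^2\eta)+\tfrac\theta{\gamma-1}Jr^\gamma\Big)\dy .
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:geo}--\ref{ass:data} hold. There are $\eps_0,c_0>0$,
depending on the data only through $E_0$ and $\|f\|_{L^1(0,\infty;L^2(\Omega))}$,
such that the following holds for every $T<\infty$.
\begin{enumerate}
\item Let $\eps\le\eps_0$ and let $(\eta_\eps,v_\eps,\varrho_\eps)$ be a weak
solution on $I=(0,T)$. Then $\mathcal T_\eps\eta_\eps(t)$ is a diffeomorphism of
$\overline\Omega$ for all $t\in[0,T]$, and
\begin{equation}\label{eq:nocoll}
|\eta_\eps(t,y)-\eta_\eps(t,y')|\ge c_0|y-y'|\qquad\text{for }y,y'\in\overline{Q_\eps}.
\end{equation}
In particular, $T_*=T$ in Theorem~\ref{thm:BKS}.
\item Let $(\eta_\eps,v_\eps,\varrho_\eps)$ be weak solutions on $I$ with
$\eps\to0$, and set $r_\eps=\varrho_\eps\circ\mathcal T_\eps\eta_\eps$. Then, along
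a subsequence,
\begin{gather*}
\mathcal T_\eps\eta_\eps\to\eta\quad\text{in }C(\overline I;C^1(\overline\Omega)),\qquad
\partial_t\mathcal T_\eps\eta_\eps\to\partial_t\eta\quad\text{in }L^2(I\times\Omega),\\
\|r_\eps-r\|_{L^\gamma(I\times G_\eps)}\to0 ,
\end{gather*}
where $(\eta,r)$ is a weak solution of \eqref{eq:L1}--\eqref{eq:L2}. Its data are
determined by
\[
\mathcal T_\eps\eta_0^\eps\to\eta_0,\qquad
\one_{Q_\eps}\eta_1^\eps\rightharpoonup(1-\theta)\eta_1,\qquad
\varrho_0^\eps\circ\mathcal T_\eps\eta_0^\eps\rightharpoonup\theta r_0
\]
in $C^1(\overline\Omega)$, $L^2(\Omega)$ and $L^\gamma(\Omega)$ respectively. For
almost every $t\in I$,
\begin{equation}\label{eq:limenergy}
\begin{aligned}
\mathscr E(t)&+\int_0^t\int_\Omega\big(2(1-\theta)|\partial_tC|^2
+\mathbb K(F)\nabla r^\gamma\cdot\nabla r^\gamma\big)\dy\dd\tau\\
&\le\lim_{\eps\to0}\mathscr E_\eps^0+(1-\theta)\int_0^t\int_\Omega f\cdot\partial_t\eta\dy\dd\tau .
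\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) does not use the periodicity G2. In part (b) the initial densities may
oscillate and may vanish on large sets. The test functions in \eqref{eq:mom} and
\eqref{eq:limmom} vanish near $\partial\Omega$, so no natural boundary condition
for the hyperstress is asserted there.
\end{remark}

\subsection{The divergence equation in the pores}

For $g$ with mean zero and $1<s<\infty$ we write
\[
\|g\|_{-1,s}=\sup\Big\{\int_\Omega g\psi\dy:\ \psi\in W^{1,s'}(\Omega),\ \|\nabla\psi\|_{s'}\le1\Big\}\le c\|g\|_s .
\]
On a bounded connected Lipschitz domain $O$, Bogovski\u\i's operator
$\mathcal B_O$ is a linear right inverse of the divergence on functions with mean
zero. It is bounded from $L^s(O)$ to $W^{1,s}_0(O)$ and from $(W^{1,s'}(O))'$ to
$L^s(O)$, see \cite{GHH}. By its construction, functions supported in a fixed
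compact subset of $O$ are mapped to fields supported in a fixed compact subset of
$O$. The next lemma is a variant of Tartar's restriction operator \cite{Ta};
compare \cite{Ma,HKS}.

\begin{lemma}\label{lem:bog}
There is a linear operator $\mathcal B_\eps$ which, for all $1<s<\infty$, maps
$g\in L^s(G_\eps)$ with mean zero to $\mathcal B_\eps g\in W^{1,s}_0(G_\eps)$ with
$\Div\mathcal B_\eps g=g$. It preserves compact supports in the above sense, and
\begin{align}
\|\mathcal B_\eps g\|_s+\eps\|\nabla\mathcal B_\eps g\|_s&\le c\big(\eps\|g\|_s+\|g\|_{-1,s}\big),\label{eq:bog1}\\
\|\mathcal B_\eps\Div h\|_s&\le c\|h\|_s\qquad\text{for }h\in C_c^\infty(G_\eps;\R^3).\label{eq:bog2}
\end{align}
\end{lemma}

\begin{proof}
Let $X=\mathcal B_\Omega g$, so that $\|X\|_s\le c\|g\|_{-1,s}$. Choose
$\omega_l\in C_c^\infty(Y_l\cap G_\eps)$ with integral one and
$|\omega_l|\le c\eps^{-3}$, and put
\[
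g_k=\zeta_kg+\sum_l\omega_l\int_{Y_l}X\cdot\nabla\zeta_k\dy .
\]
Then $g_k$ vanishes outside $O_k=Y_k^*\cap G_\eps$ and $\sum_kg_k=g$. Moreover
$\int g_k=\int_\Omega\Div(\zeta_kX)=0$. We define
$\mathcal B_\eps g=\sum_k\mathcal B_{O_k}g_k$, where the $\mathcal B_{O_k}$ are
rescalings of finitely many operators. Since
\[
\|g_k\|_s\le c\|g\|_{L^s(Y_k^*)}+c\eps^{-1}\|X\|_{L^s(Y_k^*)},
\]
summation and \eqref{eq:hardy} give \eqref{eq:bog1}. If $g=\Div h$, then
$\|X\|_s\le c\|h\|_s$ and $g_k=\Div(\zeta_kh)+g_k'$. Here $g_k'$ has mean zero and
$\eps\|g_k'\|_s\le c\|h\|_{L^s(Y_k^*)}+c\|X\|_{L^s(Y_k^*)}$. By scaling,
$\|\mathcal B_{O_k}g_k\|_s\le c\|\zeta_kh\|_s+c\eps\|g_k'\|_s$, and
\eqref{eq:bog2} follows. The statement on supports is inherited from the
$\mathcal B_{O_k}$.
\end{proof}

\section{The pore-scale problem}

\subsection{Absence of collisions}

\begin{lemma}\label{lem:diffeo}
For every $E_1>0$ there are $\eps_0,c>0$ with the following property. Let
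$\eps\le\eps_0$ and $\eta\in\mathcal E_\eps$ with $E_\eps(\eta)\le E_1$. Then
$\tilde\eta=\mathcal T_\eps\eta$ is a diffeomorphism of $\overline\Omega$, and
$F=\nabla\tilde\eta$ satisfies $\det F\geq c^{-1}$ and
\begin{equation}\label{eq:geom}
\|\tilde\eta\|_{W^{2,q}(\Omega)}+\|F\|_\infty+\|F^{-1}\|_\infty+\|d\,\nabla F\|_\infty\le c .
\end{equation}
Moreover, every $\phi\in W^{1,2}(Q_\eps;\R^3)$ which vanishes on $\partial\Omega$
satisfies
\begin{equation}\label{eq:korn}
\|\nabla\mathcal T_\eps\phi\|_2\le c\|\sym(F^\top\nabla\phi)\|_{L^2(Q_\eps)} .
\end{equation}
\end{lemma}

\begin{proof}
By S2 and Lemma~\ref{lem:ext} we have
$\|\nabla^2\tilde\eta\|_q+\|d\,\nabla F\|_\infty\le c$. As
$\tilde\eta=\mathrm{id}$ on $\partial\Omega$, the full $W^{2,q}$-norm is bounded.
Hence $F$ and $J=\det F$ are bounded in $C^\alpha(\overline\Omega)$ with
$\alpha=1-\frac3q$.

Let $y\in\overline\Omega$ and $4\eps\le h\le1$. By G1 we have
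$|B(y,h)\cap Q_\eps|\ge c^{-1}h^3$. By S1 this set contains a point $y'$ with
$J(y')>0$ and $J(y')^{-a}\le ch^{-3}$. Therefore
\[
J(y)\ge c^{-1}h^{3/a}-ch^\alpha .
\]
Since $3/a<\alpha$, we can fix $h$ such that the right-hand side is positive. For
$\eps\le h/4$ this proves the lower bound for $J$ and \eqref{eq:geom}.

The degree of $\tilde\eta$ is $1$ at points of $\Omega$ and $0$ outside
$\overline\Omega$. As $J>0$, every point of $\Omega$ has exactly one preimage, and
points outside $\overline\Omega$ have none. The set $\tilde\eta(\Omega)$ is open,
so it does not meet $\partial\Omega$. Thus $\tilde\eta$ is a diffeomorphism of
$\overline\Omega$.

Let $\tilde\phi=\mathcal T_\eps\phi\in W^{1,2}_0(\Omega)$. Korn's first inequality
for $\tilde\phi\circ\tilde\eta^{-1}$ gives
$\|\nabla\tilde\phi\|_2\le c\|\sym(F^\top\nabla\tilde\phi)\|_2$. Let $F_k$ be the
value of $F$ at the centre of $Y_k$. Korn's second inequality for $F_k^\top\phi$
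provides a matrix $A_k$ with $\sym(F_k^\top A_k)=0$ and
\[
\|\nabla\phi-A_k\|_{L^2(Y_k^{**}\cap Q_\eps)}\le c\|\sym(F_k^\top\nabla\phi)\|_{L^2(Y_k^{**}\cap Q_\eps)} .
\]
By Lemma~\ref{lem:ext}(a), the left-hand side controls
$\|\nabla\tilde\phi-A_k\|_{L^2(Y_k)}$ and hence
$\|\sym(F_k^\top\nabla\tilde\phi)\|_{L^2(Y_k)}$. We use
$|F-F_k|\le c\eps^\alpha$ on $Y_k^{**}$ and sum the squares over $k$. This yields
\[
\|\nabla\tilde\phi\|_2\le c\|\sym(F^\top\nabla\phi)\|_{L^2(Q_\eps)}+c\eps^\alpha\|\nabla\tilde\phi\|_2 .
\]
For small $\eps$ the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
The work of $f$ in \eqref{eq:energy} is at most
$c\|f\|_{L^1L^2}\|\mathscr E_\eps\|_{L^\infty(I)}^{1/2}$. Hence
\begin{equation}\label{eq:E1}
\|\mathscr E_\eps\|_{L^\infty(I)}+\|\mathscr D_\eps\|_{L^2(I)}^2\le E_1
\end{equation}
with $E_1\geq E_0$ independent of $T$ and $\eps$. Lemma~\ref{lem:diffeo} applies at
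$t=0$ and at almost every $t$. By interpolation
$\mathcal T_\eps\eta_\eps\in C(\overline I;C^1(\overline\Omega))$, so the bounds on
$F$ and $F^{-1}$ and the degree argument hold for all $t\in[0,T]$. Since $\Omega$
is convex, the inverse maps are uniformly Lipschitz, which is \eqref{eq:nocoll}.
This rules out self-contact. Taking $y'\in\partial\Omega$, it also rules out
contact of the pore wall with $\partial\Omega$. Applying this on $(0,T_*)$ gives
$T_*=T$.
\end{proof}

\subsection{A priori analysis}

From now on $\eps\le\eps_0$, and constants may depend on $T$. We write $\eta_\eps$
for $\mathcal T_\eps\eta_\eps$, and we drop the index $\eps$ from the solution as
long as $\eps$ is fixed. On $I\times\Omega$ we define
\[
r=\varrho\circ\eta,\qquad V=v\circ\eta,\qquad L=\nabla VF^{-1},\qquad
u=V-\partial_t\eta,\qquad U=JF^{-1}u .
\]
Thus $u$ is the velocity relative to the skeleton and $U$ is its Piola transform.
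Both vanish in $Q_\eps$, as does $r$. By \eqref{eq:E1} and Lemma~\ref{lem:ext},
\begin{equation}\label{eq:ap1}
\|r\|_{L^\infty L^\gamma}+\|\partial_t\eta\|_{L^\infty L^2}+\eps^{m/2}\|rV\|_{L^\infty L^{6/5}}\le c .
\end{equation}
For the last term we wrote $rV=\sqrt r\cdot\sqrt rV$ and used $2\gamma\geq3$.
Since $\partial_tC=2\sym(F^\top\nabla\partial_t\eta)$, the estimate
\eqref{eq:korn}, Sobolev's inequality and Lemma~\ref{lem:ext}(b) give
\begin{equation}\label{eq:ap2}
\|\partial_tF\|_2+\|\partial_t\eta\|_6+\|d\,\partial_tF\|_6\le c\,\mathscr D_\eps .
\end{equation}
Korn's first inequality in $\Omega$ gives
$\eps\|\nabla v\|_2\le c\,\mathscr D_\eps$. With \eqref{eq:hardy} and interpolation
we obtain
\begin{gather}
\|u\|_2+\eps\big(\|\nabla u\|_2+\|u/d\|_2+\|L\|_2\big)\le c\,\mathscr D_\eps,\label{eq:ap3}\\
\|u\|_p+\|V\|_p\le c\,\eps^{-3(\frac12-\frac1p)}\mathscr D_\eps\qquad\text{for }2\le p\le6 .\label{eq:ap4}
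\end{gather}

We now fix some exponents. Let $\gamma'=\frac\gamma{\gamma-1}<3$. For
$\ell\in(2\gamma',6)$ put
\[
\kappa=3\Big(\frac12-\frac1\ell\Big),\qquad\delta_\eps=\eps^{m-1-2\kappa}+\eps^{m/2}.
\]
We have $2\kappa\to\frac3\gamma$ as $\ell\to2\gamma'$. By Assumption~\ref{ass:gas}
we can fix $\ell$ such that
\begin{equation}\label{eq:delta}
\delta_\eps\to0\qquad\text{and}\qquad\eps^{3-6/\gamma}\delta_\eps\to0 .
\end{equation}
For the second summand of $\delta_\eps$, note that
$\frac m2>1>\frac6\gamma-3$ if $\gamma<2$. Finally we fix $\sigma\in[6,\infty)$
with
\begin{equation}\label{eq:sigma}
\frac1\gamma+\frac2\ell+\frac1\sigma\le1,\qquad\frac16+\frac1\sigma\le\frac1\ell .
\end{equation}

\subsection{The equations in the reference configuration}

Let $b=\varphi\circ\eta^{-1}$. The chain rule, which is justified by mollifying
$\eta$ in time, gives
\[
\nabla b\circ\eta=\nabla\varphi F^{-1},\qquad
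\partial_tb\circ\eta=\partial_t\varphi-\nabla\varphi F^{-1}\partial_t\eta .
\]
For smooth $\varphi$, the function $b$ is Lipschitz in space with
$\partial_tb\in L^2L^6$. By mollification it can be used in the continuity
equation. We obtain
\begin{equation}\label{eq:ren}
\partial_t\big(J\beta(r)\big)+\Div\big(\beta(r)U\big)=J\big(\beta(r)-r\beta'(r)\big)\tr L
\quad\text{in }\mathcal D'(I\times\R^3)
\end{equation}
for admissible $\beta$. In the same way, for
$\psi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{equation}\label{eq:mass}
\int_I\int_\Omega\big(Jr\,\partial_t\psi+rU\cdot\nabla\psi\big)\dy\dt
+\int_\Omega J(0)\,\varrho_0^\eps\circ\eta(0)\,\psi(0)\dy=0 .
\end{equation}
The momentum equation becomes
\begin{equation}\label{eq:momref}
\begin{aligned}
&-\eps^m\int_I\int_{G_\eps}rV\cdot(J\partial_t\varphi+\nabla\varphi\,U)\dy\dt
+\mathcal S_\eps(\varphi)\\
&\quad+\int_I\int_{G_\eps}\big(\eps^2\mathbb S(L)-r^\gamma\mathbb I\big)\cof F:\nabla\varphi\dy\dt
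=\eps^m\int_\Omega\varrho_0^\eps v_0^\eps\cdot b(0)\dx .
\end{aligned}
\end{equation}
It holds for the following two classes of test functions.
\begin{itemize}
\item[T1] $\varphi\in L^\infty(I;W^{2,q}(\Omega))$ with $\partial_t\varphi\in L^2L^6$
and compact support in $[0,T)\times\Omega$.
\item[T2] $\varphi\in L^\infty(I;W^{1,\sigma}(\Omega))$ with
$\partial_t\varphi\in L^2L^\ell$, $\cof F:\nabla\varphi\in L^\infty(I\times\Omega)$
and compact support in $I\times G_\eps$.
\end{itemize}
Indeed, by \eqref{eq:geom}, \eqref{eq:ap2} and \eqref{eq:sigma}, the function $b$
belongs to the same Sobolev spaces as $\varphi$. We reflect it at $t=0$ and insert
its space-time mollifications into \eqref{eq:mom}. These are bounded in the same
spaces. They converge in them, with $L^\infty$ in time replaced by any finite
exponent. In case T2 their divergences are bounded, and they eventually vanish on
the solid. Thus all terms converge; for the inertial term of the gas one uses
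\eqref{eq:sigma}.

For $\varphi$ in the class T1, the estimates \eqref{eq:ap1}, \eqref{eq:ap3} and
\eqref{eq:ap4} show that the gas acts on the solid essentially through its
pressure:
\begin{equation}\label{eq:T1}
\begin{aligned}
\Big|\mathcal S_\eps(\varphi)&-\int_I\int_{G_\eps}r^\gamma\cof F:\nabla\varphi\dy\dt\Big|\\
&\le c(\eps+\delta_\eps)\big(\|\varphi\|_{L^\infty(I;W^{1,\infty}(\Omega))}+\|\partial_t\varphi\|_{L^2L^6}\big).
\end{aligned}
\end{equation}
For test functions in the pores we have the following result.

\begin{lemma}\label{lem:test}
Let $\Psi$ have compact support in $\overline I\times G_\eps$ and bounded
divergence, and suppose that
\[
\|\Psi\|_{L^\infty L^\sigma}+\eps\|\nabla\Psi\|_{L^\infty L^\sigma}
+\eps^{1+\kappa}\|\partial_t\Psi\|_{L^2L^\ell}\le\Lambda .
\]
Then $\varphi=J^{-1}F\Psi$ satisfies $\|\nabla\varphi\|_2\le c\|\nabla\Psi\|_2$ and
\[
\Big|\int_I\int_{G_\eps}\big(r^\gamma\Div\Psi-\eps^2\mathbb S(L)\cof F:\nabla\varphi\big)\dy\dt\Big|
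\le c\Lambda\delta_\eps .
\]
\end{lemma}

\begin{proof}
By Piola's identity, $\cof F:\nabla\varphi=\Div\Psi$. By \eqref{eq:geom},
\[
|\nabla\varphi|\le c|\nabla\Psi|+c\frac{|\Psi|}d,\qquad
|\partial_t\varphi|\le c|\partial_t\Psi|+c\,|d\,\partial_tF|\frac{|\Psi|}d .
\]
Hence \eqref{eq:hardy} gives $\|\nabla\varphi\|_p\le c\|\nabla\Psi\|_p$ for
$p=2$ and $p=\sigma$. With \eqref{eq:ap2} and \eqref{eq:sigma} it also gives
$\|\partial_t\varphi\|_{L^2L^\ell}\le c\Lambda\eps^{-1-\kappa}$.

Choose $\tau_n\in C_c^\infty(I;[0,1])$ with $\tau_n\to1$ and
$\|\tau_n'\|_{L^1(I)}\le2$. The function $\tau_n\varphi$ belongs to the class T2.
The inertial term in \eqref{eq:momref} is bounded by
\begin{align*}
&c\eps^m\int_I\|r\|_\gamma\|V\|_\ell\big(\|\partial_t\varphi\|_\ell+\|\nabla\varphi\|_\sigma\|u\|_\ell\big)\dt
+c\eps^m\|rV\|_{L^\infty L^{6/5}}\|\varphi\|_{L^\infty L^6}\\
&\qquad\le c\Lambda\big(\eps^{m-1-2\kappa}+\eps^{m/2}\big),
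\end{align*}
where we used \eqref{eq:ap1} and \eqref{eq:ap4}. We conclude by letting
$n\to\infty$.
\end{proof}

\section{Compactness of the density}

\subsection{The pressure estimate}

Let $\chi=(\chi_i)$ be a finite smooth partition of unity on $\overline\Omega$
which is independent of $\eps$ and has no member vanishing identically. We
consider the time-dependent measures $\nu_i=\chi_iJ\one_{G_\eps}\dy$. Their masses
$|\nu_i|$ are bounded from below for small $\eps$. Averages with respect to
$\nu_i$ are denoted by $\langle\cdot\rangle_i$.

\begin{proposition}\label{prop:pressure}
Let $\beta$ be admissible and
\[
g=\one_{G_\eps}\sum_i\chi_iJ\big(\beta(r)-\langle\beta(r)\rangle_i\big).
\]
Then, for $\eps$ small in terms of $\chi$,
\[
\Big|\int_I\int_{G_\eps}r^\gamma g\dy\dt\Big|
\le c\int_I\mathscr D_\eps\big(\eps\|g\|_2+\|g\|_{-1,2}\big)\dt+c_\chi[\beta]\delta_\eps .
\]
Both constants are independent of $\beta$, and $c$ is independent of $\chi$.
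\end{proposition}

\begin{proof}
Take $\vartheta_n\in C_c^\infty(G_\eps;[0,1])$ with $\vartheta_n\to1$ in $G_\eps$
and $|\nabla\vartheta_n|\le c/d$. Let $\beta_i^n(t)$ be the average of $\beta(r)$
with respect to $\vartheta_n\nu_i$. The function
\[
g_n=\vartheta_n\sum_i\chi_iJ\big(\beta(r)-\beta_i^n\big)
\]
has mean zero, satisfies $|g_n|\le c[\beta]$, and tends to $g$ almost everywhere.
By \eqref{eq:ren} we have $\partial_tg_n=\Div h+w$, where
$h=-\vartheta_n\beta(r)U$ and
\[
w=\beta(r)U\cdot\nabla\vartheta_n+\vartheta_nJ\big(\beta(r)-r\beta'(r)\big)\tr L
-\vartheta_n\sum_i\chi_i\partial_t(J\beta_i^n).
\]
We test \eqref{eq:ren} with $\vartheta_n\chi_i$ and use \eqref{eq:ap2} and
\eqref{eq:ap3}. For large $n$ this gives
$|\partial_t\beta_i^n|\le c_\chi[\beta]\eps^{-1}\mathscr D_\eps$. The same
estimates and \eqref{eq:ap4} then yield
\[
\|w\|_2\le c_\chi[\beta]\eps^{-1}\mathscr D_\eps,\qquad
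\|h\|_\ell\le c[\beta]\eps^{-\kappa}\mathscr D_\eps .
\]
Both $h$ and $w$ have compact support in $G_\eps$, and $w$ has mean zero.

Let $\Psi=\mathcal B_\eps g_n$. Mollifying in space, we see that
$\partial_t\Psi=\mathcal B_\eps\Div h+\mathcal B_\eps w$, where the first term is
defined through \eqref{eq:bog2}. By interpolation and \eqref{eq:bog1},
\[
\|\mathcal B_\eps w\|_\ell\le c\|\mathcal B_\eps w\|_2^{1-\kappa}\|\nabla\mathcal B_\eps w\|_2^\kappa
\le c\eps^{-\kappa}\|w\|_2 .
\]
Together with \eqref{eq:bog1} for $g_n$, this shows that Lemma~\ref{lem:test}
applies with $\Lambda=c_\chi[\beta]$. At almost every time the viscous term is
bounded by
\[
c\eps^2\|L\|_2\|\nabla\Psi\|_2\le c\,\mathscr D_\eps\big(\eps\|g_n\|_2+\|g_n\|_{-1,2}\big).
\]
The claim follows by dominated convergence as $n\to\infty$.
\end{proof}

\subsection{Higher integrability}

\begin{lemma}\label{lem:split}
There is a decomposition $r_\eps=r_\eps^\flat+r_\eps^\sharp$ into non-negative
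functions such that $r_\eps^\flat$ is bounded in $L^p(I\times\Omega)$ for every
$p<2\gamma$, and
\[
\int_I\int_\Omega\big((r_\eps^\sharp)^\gamma+r_\eps^\sharp|U_\eps|\big)\dy\dt\to0 .
\]
In particular, $r_\eps U_\eps$ is bounded in $L^1(I\times\Omega)$.
\end{lemma}

\begin{proof}
Let $M(K)$ be the measure of $\{r>K\}\subset I\times\Omega$. Fix a smooth
non-decreasing function $\beta_1$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$.
We apply Proposition~\ref{prop:pressure} with the trivial partition $\chi=(1)$ and
with $\beta=\beta_1(\cdot/K)$. Then $[\beta]$ does not depend on $K$, and
\[
\|g\|_{L^2L^2}+\int_I\langle\beta(r)\rangle_1\dt\le cM(K)^{1/2}.
\]
As $r^\gamma$ is bounded in $L^\infty L^1$, we get
\begin{equation}\label{eq:tail}
\int_{\{r>2K\}}r^\gamma\dy\dt\le c\big(M(K)^{1/2}+\delta_\eps\big)\qquad\text{for all }K>0 .
\end{equation}
For $M_j=2^{2j\gamma}M(2^j)$ this implies
\[
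M_{j+1}\le c\big(M_j^{1/2}+2^{j\gamma}\delta_\eps\big).
\]
We may assume $\delta_\eps\le1$. Let $j_\eps\geq0$ be the largest integer with
$2^{j_\eps\gamma}\delta_\eps\le1$. Since $M_0\le T$, induction gives $M_j\le c$
for $0\le j\le j_\eps$. Let $r^\flat$ be the restriction of $r$ to
$\{r\le2^{j_\eps+1}\}$ and $r^\sharp=r-r^\flat$. For $p<2\gamma$,
\[
\int_I\int_\Omega(r^\flat)^p\dy\dt\le T+\sum_{j=0}^{j_\eps}2^{(j+1)p-2j\gamma}M_j\le c .
\]
Moreover, \eqref{eq:tail} with $K=2^{j_\eps}$ gives
\[
\int_I\int_\Omega(r^\sharp)^\gamma\dy\dt\le c\big(2^{-j_\eps\gamma}+\delta_\eps\big)\le c\delta_\eps .
\]

If $\gamma\ge2$, then $r^\sharp\to0$ in $L^2L^2$, and $U$ is bounded in that
space. If $\gamma<2$, then \eqref{eq:ap1} yields
$\|r^\sharp\|_{L^2L^\gamma}^2\le c\delta_\eps$. We use \eqref{eq:ap4} with
$p=\gamma'\in(2,3)$ and obtain
\[
\Big(\int_I\int_\Omega r^\sharp|U|\dy\dt\Big)^2
\le c\|r^\sharp\|_{L^2L^\gamma}^2\|u\|_{L^2L^{\gamma'}}^2\le c\,\delta_\eps\eps^{3-6/\gamma}.
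\]
This tends to zero by \eqref{eq:delta}. The last statement follows because
$2\gamma>2$.
\end{proof}

\subsection{Strong convergence}

From here on, symbols without the index $\eps$ denote limits. By \eqref{eq:geom},
\eqref{eq:ap1}, \eqref{eq:ap2} and the Arzel\`a--Ascoli theorem, a subsequence
satisfies
\begin{equation}\label{eq:conveta}
\begin{aligned}
\eta_\eps&\to\eta&&\text{in }C(\overline I;C^1(\overline\Omega))\text{ and weakly$^*$ in }L^\infty(I;W^{2,q}(\Omega)),\\
\partial_t\eta_\eps&\rightharpoonup\partial_t\eta&&\text{in }L^2(I;W^{1,2}_0(\Omega))\text{ and weakly$^*$ in }L^\infty L^2 .
\end{aligned}
\end{equation}
The maps $\eta(t)$ are diffeomorphisms of $\overline\Omega$ with $J\ge c^{-1}$. We
may also assume that $\mathscr E^0_\eps$ converges, and that the initial data
converge as stated in Theorem~\ref{thm:main}(b).

\begin{proposition}\label{prop:strong}
There is a non-negative $r\in L^\infty L^\gamma\cap L^2L^2$ such that, along a
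further subsequence,
\[
\|r_\eps-r\|_{L^\gamma(I\times G_\eps)}+\|(r_\eps-r)U_\eps\|_{L^1(I\times\Omega)}\to0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: compactness in space.} Let $1/h\in\mathbb N$, and let $(\chi_i)$ be
the partition of unity from Section~\ref{sec:spaces} with $h$ in place of $\eps$.
Let $\beta$ be admissible and non-decreasing with $\beta(\xi)=\xi$ on $[0,K]$. Each
summand of the function $g$ in Proposition~\ref{prop:pressure} has mean zero and is
supported in a box of size at most $3h$. Poincar\'e's inequality on these boxes and
their bounded overlap give $\|g\|_{-1,2}\le c[\beta]h$. Therefore
\begin{equation}\label{eq:cov0}
\limsup_{\eps\to0}\int_I\int_{G_\eps}r_\eps^\gamma g\dy\dt\le c[\beta]h .
\end{equation}

On $I\times\Omega\times\Omega$ we consider the measure
$\pi=\sum_i|\nu_i|^{-1}\nu_i\otimes\nu_i\dt$. Its two marginals on $I\times\Omega$
both equal $J_\eps\one_{G_\eps}\dy\dt$. With $\xi=r_\eps(t,y)$ and
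$\xi'=r_\eps(t,y')$ we have
\[
\int_I\int_{G_\eps}r_\eps^\gamma g\dy\dt
=\frac12\int\big(\xi^\gamma-\xi'^\gamma\big)\big(\beta(\xi)-\beta(\xi')\big)\dd\pi .
\]
The integrand on the right is non-negative. If $\xi,\xi'\le K$, it is at least
$|\xi-\xi'|^{\gamma+1}$. Otherwise
$|\xi-\xi'|\le K^{1-\gamma}(\xi^\gamma+\xi'^\gamma)$. We set
$r_\eps^h=\sum_i\chi_i\langle r_\eps\rangle_i$ and conclude from \eqref{eq:cov0}
that
\begin{align*}
e(h):=\limsup_{\eps\to0}\|r_\eps-r_\eps^h\|_{L^1(I\times G_\eps)}
&\le c\limsup_{\eps\to0}\int|\xi-\xi'|\dd\pi\\
&\le c\big([\beta]h\big)^{\frac1{\gamma+1}}+cK^{1-\gamma}.
\end{align*}
Letting first $h\to0$ and then $K\to\infty$ shows that $e(h)\to0$.

\emph{Step 2: compactness in time.} By \eqref{eq:mass} and Lemma~\ref{lem:split},
the function $t\mapsto\int r_\eps\dd\nu_i$ is bounded in $W^{1,1}(I)$ for fixed
$h$. The masses $|\nu_i|$ converge uniformly to $\theta\int_\Omega\chi_iJ\dy>0$.
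Along a diagonal subsequence we thus have $r_\eps^h\to r^h$ in
$L^1(I;C(\overline\Omega))$ for every $h$. Since
$\one_{G_\eps}\rightharpoonup^*\theta$,
\[
\theta\|r^h-r^{h'}\|_{L^1(I\times\Omega)}
=\lim_{\eps\to0}\|r_\eps^h-r_\eps^{h'}\|_{L^1(I\times G_\eps)}\le e(h)+e(h').
\]
Hence $r^h$ has a limit $r$ in $L^1(I\times\Omega)$, and
$\|r_\eps-r\|_{L^1(I\times G_\eps)}\to0$.

\emph{Step 3: conclusion.} Both $r_\eps$ and $r_\eps^\flat$ converge weakly to
$\theta r$. So $r\in L^\infty L^\gamma$, and $r\in L^p(I\times\Omega)$ for all
$p<2\gamma$. By interpolation, $r_\eps^\flat-r\one_{G_\eps}\to0$ in
$L^p(I\times\Omega)$ for all these $p$. We take $p=\gamma$ and $p=2$, and we use
Lemma~\ref{lem:split} for $r_\eps^\sharp$.
\end{proof}

\section{The limit system (\texorpdfstring{$\eps\to0$}{epsilon to 0})}

\subsection{Derivation of Darcy's law}

By \eqref{eq:ap2}, \eqref{eq:ap3} and \eqref{eq:conveta} we may assume that
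\begin{equation}\label{eq:convu}
u_\eps\twoscale u,\qquad U_\eps\twoscale U=JF^{-1}u,\qquad
\eps\one_{G_\eps}L_\eps\twoscale\nabla_zu\,F^{-1},
\end{equation}
where $u\in L^2(I\times\Omega;W^{1,2}_\#(Y))$ vanishes for $z\in Y_s$. In what
follows $\psi\in C_c^\infty(I\times\Omega)$.

We first test \eqref{eq:mass} with $\eps\psi\,\omega(y/\eps)$, where $\omega$ is
smooth and periodic. By Proposition~\ref{prop:strong} we may replace
$r_\eps U_\eps$ by $rU_\eps$, and $r\in L^2L^2$. In the limit we get
$r\Div_zU=0$. Thus
\begin{equation}\label{eq:inV}
U(t,y,\cdot)\in\mathcal V\qquad\text{for almost all }(t,y)\text{ with }r(t,y)>0 .
\end{equation}

Next let $\Phi\in\mathcal V_c$ and $\Psi=\psi\,\Phi(y/\eps)$. For small $\eps$,
Lemma~\ref{lem:test} applies with $\Lambda$ independent of $\eps$. We have
$\Div\Psi=\nabla\psi\cdot\Phi(y/\eps)$. Since $\nabla F_\eps$ is bounded in
$L^\infty L^q$, we also have
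\[
\eps\nabla(J_\eps^{-1}F_\eps\Psi)-\psi J^{-1}F(\nabla\Phi)(y/\eps)\to0\quad\text{in }L^2L^2 .
\]
Proposition~\ref{prop:strong} and \eqref{eq:convu} now yield
\begin{equation}\label{eq:darcy0}
\begin{aligned}
\int_I\int_\Omega r^\gamma\nabla\psi\dy\dt&\cdot\int_Y\Phi\dz\\
&=\int_I\int_\Omega\psi\int_Y\mathbb S(\nabla_zu\,F^{-1}):(F\nabla\Phi F^{-1})\dz\dy\dt .
\end{aligned}
\end{equation}
By \eqref{eq:span} this shows that $\nabla r^\gamma\in L^2L^2$. As
$r^\gamma\in L^\infty L^1$, we get $r^\gamma\in L^2(I;W^{1,2}(\Omega))$.

Where $r>0$, the matrix $\nabla_zu\,F^{-1}=J^{-1}F\nabla_zU\,F^{-1}$ is trace-free
by \eqref{eq:inV}. Moreover $\int_Y\tr(\nabla_zU\,\nabla\Phi)\dz=0$, because both
fields are periodic and solenoidal. Hence the inner integral in \eqref{eq:darcy0}
equals $\mathfrak a_F(U,\Phi)$ there. We let $\Phi$ run through a countable dense
subset of $\mathcal V_c$ and conclude that
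\begin{equation}\label{eq:darcy}
U=-\Phi_{\nabla r^\gamma},\qquad\int_YU\dz=-\mathbb K(F)\nabla r^\gamma
\qquad\text{almost everywhere in }\{r>0\}.
\end{equation}
Consequently $r_\eps U_\eps\rightharpoonup-r\,\mathbb K(F)\nabla r^\gamma$ in
$L^1(I\times\Omega)$. Since $J_\eps r_\eps\rightharpoonup\theta Jr$, passing to the
limit in \eqref{eq:mass} proves \eqref{eq:limmass}.

\subsection{The velocity and the hyperstress of the solid}

\begin{lemma}\label{lem:vel}
We have $\partial_t\eta_\eps\to\partial_t\eta$ in $L^2(I\times\Omega)$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(\Omega;\R^3)$. By \eqref{eq:momref} and the a priori
estimates, the function
\[
t\mapsto\varrho_s\int_{Q_\eps}\partial_t\eta_\eps\cdot\varphi\dy
+\eps^m\int_{G_\eps}J_\eps r_\eps V_\eps\cdot\varphi\dy
\]
is bounded in $W^{1,1}(I)$, hence precompact in $L^2(I)$. The second summand tends
to zero in $L^\infty(I)$ by \eqref{eq:ap1}. Moreover
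$\one_{Q_\eps}\varphi\to(1-\theta)\varphi$ strongly in $W^{-1,2}(\Omega)$. With
\eqref{eq:conveta} it follows that
\[
\int_\Omega\partial_t\eta_\eps\cdot\varphi\dy\to\int_\Omega\partial_t\eta\cdot\varphi\dy
\quad\text{in }L^2(I).
\]
By density this holds for all $\varphi\in L^2(\Omega)$, in particular for the
eigenfunctions of the Dirichlet Laplacian. The bound in $L^2(I;W^{1,2}_0(\Omega))$
makes the tails of the eigenfunction expansion uniformly small.
\end{proof}

The hyperstress $\mathbb H_\eps=\one_{Q_\eps}D\mathcal H(\nabla^2\eta_\eps)$ is
bounded in $L^\infty L^{q'}$. We may assume that
\begin{equation}\label{eq:convH}
\mathbb H_\eps\twoscale\mathbb H,\qquad
\nabla^2\eta_\eps\twoscale A=\nabla^2\eta+\nabla_z^2\omega_*,
\end{equation}
where $\mathbb H$ vanishes for $z\notin Y_s$ and
$\omega_*\in L^q(I\times\Omega;W^{2,q}_\#(Y))$.

\begin{lemma}\label{lem:minty}
Almost everywhere in $I\times\Omega$ we have
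\[
\int_{Y_s}\mathcal H(A)\dz=\mathcal H_{\rm hom}(\nabla^2\eta),\qquad
\int_{Y_s}\mathbb H\dz=D\mathcal H_{\rm hom}(\nabla^2\eta).
\]
\end{lemma}

\begin{proof}
Let $\varphi_\eps$ be in the class T1, with $\varphi_\eps\to0$ in
$L^\infty(I;W^{1,\infty}(\Omega))$ and $\partial_t\varphi_\eps$ bounded in
$L^2L^6$. Then
$\one_{Q_\eps}\partial_t\varphi_\eps=\partial_t(\one_{Q_\eps}\varphi_\eps)$ tends
weakly to zero in $L^2L^2$. By Lemma~\ref{lem:vel}, the inertial term in
$\mathcal S_\eps(\varphi_\eps)$ vanishes in the limit. So do all terms in
\eqref{eq:T1} which contain only $\varphi_\eps$ or $\nabla\varphi_\eps$. Hence
\begin{equation}\label{eq:null}
\int_I\int_\Omega\mathbb H_\eps:\nabla^2\varphi_\eps\dy\dt\to0 .
\end{equation}

Let $0\le\psi\in C_c^\infty(I\times\Omega)$. The choice
$\varphi_\eps=\eps^2\psi\,\omega(y/\eps)$ with smooth periodic $\omega$ and a
density argument show that, almost everywhere in $I\times\Omega$,
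\begin{equation}\label{eq:cell}
\int_{Y_s}\mathbb H:\nabla^2\omega\dz=0\qquad\text{for all }\omega\in W^{2,q}_\#(Y;\R^3).
\end{equation}
Now we choose $\varphi_\eps=\psi(\eta_\eps-\eta)$ in \eqref{eq:null}. With
\eqref{eq:cell} this gives
\[
\lim_{\eps\to0}\int_I\int_{Q_\eps}\psi\,\mathbb H_\eps:\nabla^2\eta_\eps\dy\dt
=\int_I\int_\Omega\psi\int_{Y_s}\mathbb H:A\dz\dy\dt .
\]
In $Q_\eps$ we have
$\mathbb H_\eps:\nabla^2\eta_\eps=\mathcal H(\nabla^2\eta_\eps)+\mathcal H^*(\mathbb H_\eps)$,
where $\mathcal H^*$ is the convex conjugate. By lower semicontinuity,
\[
\int_I\int_\Omega\psi\int_{Y_s}\big(\mathcal H(A)+\mathcal H^*(\mathbb H)-\mathbb H:A\big)\dz\dy\dt\le0 .
\]
The integrand is non-negative by Young's inequality. Therefore
$\mathbb H=D\mathcal H(A)$ for $z\in Y_s$.

By \eqref{eq:cell} and convexity, $\omega_*(t,y,\cdot)$ is a minimiser in the
definition of $\mathcal H_{\rm hom}(\nabla^2\eta(t,y))$. This is the first claim.
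The differentiable function
$B\mapsto\int_{Y_s}\mathcal H(B+\nabla_z^2\omega_*)\dz$ thus touches the convex
function $\mathcal H_{\rm hom}$ from above at $B=\nabla^2\eta(t,y)$. So
$\mathcal H_{\rm hom}$ is differentiable there with the same derivative, which is
the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (a) has been proved in Section~3. The convergences in part (b) are contained
in \eqref{eq:conveta}, Proposition~\ref{prop:strong} and Lemma~\ref{lem:vel}, and
we have already derived \eqref{eq:limmass}.

For the momentum equation we pass to the limit in \eqref{eq:T1} with a fixed smooth
$\varphi$. The matrices $F_\eps$, $\cof F_\eps$ and $DW(F_\eps)$ converge
uniformly. Since $Q_\eps$ does not depend on time,
\begin{equation}\label{eq:convC}
\one_{Q_\eps}\partial_tC_\eps=\partial_t(\one_{Q_\eps}C_\eps)\rightharpoonup(1-\theta)\partial_tC
\quad\text{in }L^2L^2 .
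\end{equation}
Likewise $\one_{Q_\eps}\partial_t\eta_\eps\rightharpoonup(1-\theta)\partial_t\eta$.
Proposition~\ref{prop:strong} gives $r_\eps^\gamma\rightharpoonup\theta r^\gamma$ in
$L^1(I\times\Omega)$, and Lemma~\ref{lem:minty} gives
$\mathbb H_\eps\rightharpoonup D\mathcal H_{\rm hom}(\nabla^2\eta)$ in
$L^{q'}(I\times\Omega)$. This proves \eqref{eq:limmom}.

It remains to show the energy inequality. We multiply \eqref{eq:energy} by a
non-negative function in $C_c^\infty(I)$, integrate, and drop the kinetic energy of
the gas. The work of $f$, the kinetic energy of the solid, the integral of $W$ and
the internal energy of the gas converge to their counterparts in
\eqref{eq:limenergy}. The integral of $\mathcal H$ is lower semicontinuous under
\eqref{eq:convH}, and its limit is identified in Lemma~\ref{lem:minty}. For the
dissipation of the solid we use \eqref{eq:convC} and
\[
|\partial_tC_\eps|^2\ge2\,\partial_tC_\eps:\partial_tC-|\partial_tC|^2 .
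\]
For the dissipation of the gas, \eqref{eq:convu} and \eqref{eq:darcy} give
\begin{align*}
&\liminf_{\eps\to0}\eps^2\int_0^t\int_{G_\eps}J_\eps\,\mathbb S(L_\eps):L_\eps\dy\dd\tau\\
&\qquad\ge\int_0^t\int_{\{r>0\}}\mathfrak a_F(U,U)\dy\dd\tau
=\int_0^t\int_\Omega\mathbb K(F)\nabla r^\gamma\cdot\nabla r^\gamma\dy\dd\tau .
\end{align*}
In the last step we used that $\nabla r^\gamma=0$ almost everywhere on $\{r=0\}$.
By Fatou's lemma we obtain \eqref{eq:limenergy}, which completes the proof of
Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:BKS} it implies
Theorem~\ref{thm:intro}.\qed

\end{document}
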